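\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pd}{\mathsf{PD}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[$\varepsilon$ approximation by deformation retraction]{$\varepsilon$ Approximation of Persistence Diagrams by Deformation Retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The persistent homology of a continuous function can be computed rigorously once its sub-level sets are replaced by finite complexes. Jaquette and Kram\'ar build such complexes from a different CW structure at each of finitely many thresholds, and prove that the resulting filtration has the same persistence diagram as the sub-level sets at those thresholds. We give a short point-set proof of a stronger statement: each sub-level set deformation retracts onto its complex. The proof lists the unwanted cells of all the structures in one order and removes them one at a time. For the unit cube we also verify the hypotheses by an explicit straight-line homotopy.
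\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A pattern seen in an experiment or a simulation is often a sub-level set
\[
X_t=\{x\in X : f(x)\le t\}
\]
of a continuous function $f\colon X\to\R$. A computer works with a discretization of this set, so one needs a guarantee that discretizing has not changed the topology. For one threshold, there are probabilistic guarantees \cite{MW} and algorithms that verify the homology \cite{DKW,CWD}. Jaquette and Kram\'ar \cite{JK} treat finitely many thresholds together. They recover the homology groups and the maps between them exactly, and so approximate the persistence diagram $\pd(f)$. D{\l}otko and Wanner \cite{DW} later approximated $\pd(f)$ by means of a piecewise constant function close to $f$. That method uses a different complex and gives an error bound, rather than exact homology at prescribed thresholds.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{JK}. We begin with the definitions made there. Throughout, $X$ is a finite regular CW complex, all CW structures on $X$ are finite and regular, and $f$ is continuous. Cells are open cells, and $\bd(e)=\cl(e)\setminus e$. As in \cite{Hatcher} and in the proofs of \cite{JK}, a deformation retraction keeps its target pointwise fixed at all times.

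\begin{definition}
\label{def:compatible}
A CW structure $\cE$ on $X$ is \emph{compatible} with $X_t$ if each $e\in\cE$ has one of these properties:
\begin{enumerate}
\item $f>t$ on $\cl(e)$;
\item $f\le t$ on $\cl(e)$;
\item $X_t\cap\cl(e)$ admits a deformation retraction $h(x,s)$ onto $X_t\cap\bd(e)$.
\end{enumerate}
We say \emph{monotonically compatible} if this remains true when (3) also requires $f(h(x,s))$ to be non-increasing in $s$. The \emph{cellular approximation} of $X_t$ is
\[
\cX(\cE,t)=\bigcup\{e\in\cE : f\le t\text{ on }\cl(e)\}.
\]
\end{definition}

Each threshold may have its own CW structure, subject to one restriction.

\begin{definition}
CW structures on $X$ are \emph{commensurable} if any two of their cells are either disjoint or nested.
\end{definition}

Cellular approximations taken from different structures need not increase with the threshold. A filtration is obtained by intersecting them.

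\begin{definition}
\label{def:filtration}
Let $-\infty=s_{-1}<s_0<\dots<s_m<s_{m+1}=\infty$, where $s_0<\min f$, $s_m>\max f$, and $s_i-s_{i-1}<\varepsilon$ for $1\le i\le m$. Let $\{\cE_{s_i}\}_{i=-1}^{m+1}$ be commensurable CW structures with $\cE_{s_i}$ compatible with $X_{s_i}$. The associated \emph{$\varepsilon$ approximate cellular filtration} consists of the sets
\[
\bar\cX_{s_i}=\bigcap_{j\ge i}\cX(\cE_{s_j},s_j),\qquad -1\le i\le m+1 .
\]
\end{definition}

The main result of Jaquette and Kram\'ar is the following \cite[Theorem~1.6 and Corollary~1.7]{JK}. Here $d_B$ is the bottleneck distance.

\begin{theorem}
\label{thm:main}
In Definition~\ref{def:filtration}, let each $\cE_{s_i}$ be monotonically compatible with $X_{s_i}$. Then the filtrations $\{\bar\cX_{s_i}\}$ and $\{X_{s_i}\}$ have the same persistence diagram $\pd'$.
\end{theorem}

\begin{corollary}
\label{cor:main}
Under the same hypotheses,
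\[
d_B(\pd(f),\pd')\le\max_{1\le i\le m}(s_i-s_{i-1})<\varepsilon .
\]
\end{corollary}

We deduce both from a statement about spaces.

\begin{theorem}
\label{thm:retract}
Let $\cE_0,\dots,\cE_r$ be commensurable CW structures on $X$, and let $-\infty\le t_0\le\dots\le t_r\le\infty$. Assume that $\cE_j$ is compatible with $X_{t_j}$ for all $j$, and monotonically so for $j\ge1$. Then $X_{t_0}$ deformation retracts onto $\bigcap_{j=0}^r\cX(\cE_j,t_j)$.
\end{theorem}

The case $r=0$ needs no monotonicity. It contains the other general result of that paper, \cite[Theorem~1.2]{JK}, which says that $\cX(\cE,t)\hookrightarrow X_t$ is a homology isomorphism when $\cE$ is compatible with $X_t$.

The only earlier proof of Theorem~\ref{thm:main} known to us is the original one. It treats separately the two inclusions
\[
\bar\cX_{s_i}\subseteq\cX(\cE_{s_i},s_i)\subseteq X_{s_i}.
\]
The right one is handled by induction on dimension, using relative homology and excision. The left one takes a second induction, which uses a common refinement of the structures, Mayer--Vietoris sequences, the five lemma, and two applications of the first result at each step. The algebra is needed because the homotopies $h$ do not in general preserve the middle space. They do preserve $X_{s_i}$. We therefore skip the middle space and remove the unwanted cells of all the structures, $\cE_{s_i}$ included, directly from $X_{s_i}$. In a suitable order every removal is a pasting of two continuous maps, and none of the tools just listed is required.

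Three ingredients come from the proofs in \cite{JK}: extending $h$ by the identity, restricting a monotone $h$ to a lower sub-level set, and removing large cells before small ones. For a single complex, retracting cell by cell is also a familiar device. It is folklore for piecewise linear functions, and Cavazza, Ethier, Frosini, Kaczynski and Landi use it for vector-valued interpolants \cite[Theorem~3.3]{CEFKL}. Our contribution is to run it through all the structures in a single pass.

Section~\ref{sec:background} records the standard facts that we use. Theorem~\ref{thm:retract} is proved in Section~\ref{sec:retract}, and Theorem~\ref{thm:main} and its corollary in Section~\ref{sec:persistence}. Section~\ref{sec:cube}, which those proofs do not use, checks the hypotheses for dyadic cubes.

\section{Background}
\label{sec:background}

Regularity enters Theorem~\ref{thm:retract} through one textbook fact: in a regular CW structure $\cE$, the closure of each cell is a union of cells \cite[Chapter~III]{LW}. This is also what makes $\cX(\cE,t)$ a subcomplex. The \emph{star} of $e\in\cE$ is the union of the cells $d\in\cE$ with $e\subseteq\cl(d)$. It is open, because by the fact just quoted its complement is the union of the closures of the remaining cells. If $d\ne e$ is a cell of the star, then $e$ lies in the closed set $\bd(d)$, and so $\cl(d)\supsetneq\cl(e)$.

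For persistence we use singular homology over a field and follow \cite{CSGO}. An increasing family of spaces $\{Y_t\}_{t\in\R}$ is \emph{q-tame} if $H_n(Y_t)\to H_n(Y_u)$ has finite rank for all $n$ and all $t<u$. Such a family has a persistence diagram in each degree, which depends only on these vector spaces and maps up to isomorphism. The sub-level sets of a continuous function on a finite polyhedron form a q-tame family \cite{CSGO}. Since $X$ is triangulable \cite[Chapter~III]{LW}, this defines $\pd(f)$. A finite filtration $\{Y_{s_i}\}$ is regarded as a family by putting $Y_t=Y_{s_i}$ for $s_i\le t<s_{i+1}$.

Corollary~\ref{cor:main}, but not Theorem~\ref{thm:main}, uses the stability theorem \cite{CEH,CCGGO} in the following form \cite{CSGO}. If two q-tame families satisfy $Y_t\subseteq Z_{t+\delta}$ and $Z_t\subseteq Y_{t+\delta}$ for all $t$, then in every degree their diagrams are at bottleneck distance at most $\delta$.

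\section{Homotopy type of sub-level sets}
\label{sec:retract}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
Put $A=X_{t_0}$ and $K=\bigcap_j\cX(\cE_j,t_j)\subseteq A$. Say that $\cE_j$ \emph{rejects} a cell $e\in\cE_j$ if $f$ exceeds $t_j$ somewhere on $\cl(e)$. The union of all rejected cells is $X\setminus K$. List them, as distinct subsets $e_1,\dots,e_n$ of $X$, so that
\begin{equation}
\label{eq:order}
l<k\quad\text{whenever}\quad\cl(e_l)\supsetneq\cl(e_k)\ \text{ or }\ e_l\supsetneq e_k .
\end{equation}
To do so, order the cells by inclusion of closures, order cells with equal closures by inclusion, and read a linear extension of this partial order from the top.

Each set $U_k=e_1\cup\dots\cup e_k$ is open. Indeed, if $\cE_j$ rejects $e_l$, then every other cell of the star of $e_l$ in $\cE_j$ has a strictly larger closure, so it is rejected too and precedes $e_l$. Thus $U_k$ is a union of stars.

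Since $A\setminus U_0=A$ and $A\setminus U_n=K$, it suffices to deformation retract $A\setminus U_{k-1}$ onto $A\setminus U_k$ for each $k$. Write $e=e_k$. If $e$ meets an earlier cell, then it lies in that cell by commensurability and \eqref{eq:order}, and the two sets are equal. Otherwise $e$, and hence $\cl(e)$, misses the open set $U_{k-1}$. Therefore
\[
A\setminus U_{k-1}=(A\setminus U_k)\cup(A\cap\cl(e))
\]
is a union of two closed sets whose intersection is $A\cap\bd(e)$.

We may assume that the second set is nonempty. Let $\cE_j$ reject $e$. Then (1) and (2) of Definition~\ref{def:compatible} fail at $t_j$, so (3) provides a homotopy $h$. It keeps $A\cap\cl(e)$ inside $A$, because either $j=0$ or $f$ does not increase along $h$. Hence $h$ restricts to a deformation retraction of $A\cap\cl(e)$ onto $A\cap\bd(e)$. Pasting this to the constant homotopy on $A\setminus U_k$ completes the proof.
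\end{proof}

\section{Persistent homology}
\label{sec:persistence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:retract} for the thresholds $s_i,\dots,s_{m+1}$, each inclusion $\bar\cX_{s_i}\hookrightarrow X_{s_i}$ is a homotopy equivalence. These inclusions commute with the inclusions within the two filtrations. The two sequences of homology groups and maps are therefore isomorphic, and their diagrams agree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\delta=\max_{1\le i\le m}(s_i-s_{i-1})$, and put $Y_t=X_{s_i}$ for $s_i\le t<s_{i+1}$. This family is q-tame, since $X_{s_i}$ deformation retracts onto the finite complex $\cX(\cE_{s_i},s_i)$, and its diagram is $\pd'$. For all $t$ we have
\[
Y_t\subseteq X_t\subseteq Y_{t+\delta}.
\]
For the second inclusion, note that $X_t=\emptyset$ if $t<s_0$, that $Y_t=X$ if $t\ge s_m$, and that otherwise $(t,t+\delta]$ contains a threshold. Stability gives $d_B(\pd(f),\pd')\le\delta$.
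\end{proof}

\begin{remark}
The statement of \cite[Corollary~1.7]{JK} does not repeat the monotonicity hypothesis of the theorem before it, but that hypothesis must be understood. Let $f$ on $[0,1]$ interpolate linearly between $f(0)=1$, $f(\frac12)=0$ and $f(1)=2$. Use the structure with vertices $0,\frac12,1$ for $s_i<1$, and the one with vertices $0,1$ for $s_i\ge1$. These are commensurable and compatible with the respective sub-level sets. The cellular approximation is $\{\frac12\}$ for $0\le s_i<1$ and $\{0\}$ for $1\le s_i<2$. If $\varepsilon\le1$, then some threshold lies in $[1,2)$, so $\bar\cX_{s_i}=\emptyset$ whenever $s_i<1$. The component that never dies is thus born at $1$ or later instead of at $0$, and the bottleneck error is at least $1$.
\end{remark}

\section{Compatible CW structures on a unit cube}
\label{sec:cube}

Now let $f\in C^1([0,1]^N,\R)$. A \emph{dyadic cube} is a set $\prod_{l=1}^N[a_l2^{-q},(a_l+1)2^{-q}]$, where $q\ge0$ and $0\le a_l<2^q$ are integers. The algorithm of \cite{JK} subdivides $[0,1]^N$ until every cube passes the following test.

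\begin{definition}
A cube $C$ is \emph{$(f,t)$-verified} if there is a set $I$ of coordinates, possibly empty, with two properties. First, $\partial f/\partial x_l$ has no zero on $C$ for $l\in I$. Second, on each closed face obtained by fixing the coordinates in $I$ at endpoint values, either $f>t$ throughout or $f\le t$ throughout.
\end{definition}

In \cite[Section~6]{JK} the homotopies $h$ are obtained by applying the Wa\.zewski principle to a linear flow. We use essentially the same vector field, but move along straight lines, for which the exit time has a formula.

\begin{lemma}
\label{lem:cube}
Every open face $e$ of an $(f,t)$-verified cube, including its interior, satisfies (1), (2), or the monotone form of (3) in Definition~\ref{def:compatible}.
\end{lemma}

\begin{proof}
Suppose that (1) and (2) fail, and put $A=X_t\cap\cl(e)$. The cube $\cl(e)$ is itself verified: keep those coordinates of $I$ that vary on $e$, and observe that each face to be tested lies in a face already tested. After rescaling and reflecting, we may assume that $\cl(e)=[-1,1]^n$ and that $\partial f/\partial x_l>0$ there for $l\in I$.

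Let $p(x)$ be the point obtained from $x$ by setting the coordinates in $I$ equal to $1$. Since $f\circ p\ge f$ and (2) fails, $f$ exceeds $t$ somewhere on the face $p(\cl(e))$, and hence everywhere on it. So $x\ne p(x)$ for $x\in A$, which gives $\nabla f(y)\cdot(x-p(x))<0$ for all $y\in\cl(e)$. By compactness, for some $\eta>0$ the vector $v(x)=x-p(x)+\eta x$ satisfies
\begin{equation}
\label{eq:descent}
\nabla f(y)\cdot v(x)<0\qquad\text{for all }x\in A,\ y\in\cl(e).
\end{equation}
It also points outward along the boundary:
\begin{equation}
\label{eq:outward}
x_l\,v_l(x)\ge\eta\qquad\text{if }|x_l|=1 .
\end{equation}
The ray from $x\in A$ with velocity $v(x)$ leaves the cube at time
\[
\tau(x)=\min_{1\le l\le n}\frac{1-x_l\sgn v_l(x)}{|v_l(x)|},
\]
where a term with $v_l(x)=0$ is read as $\infty$. By \eqref{eq:outward}, $v_l(x)=0$ forces $|x_l|<1$, so each term is a continuous map to $[0,\infty]$. The minimum is finite because $v(x)\ne0$ by \eqref{eq:descent}, and it vanishes on $A\cap\bd(e)$ by \eqref{eq:outward}. Put
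\[
h(x,s)=x+s\,\tau(x)\,v(x).
\]
By \eqref{eq:descent}, $f$ does not increase along $h$. Thus $h$ stays in $A$ and is the required deformation retraction.
\end{proof}

\begin{corollary}
Take thresholds as in Definition~\ref{def:filtration}. For each $i$, let $\cE_{s_i}$ be a CW structure on $[0,1]^N$ whose cells are open faces of $(f,s_i)$-verified dyadic cubes. Then the conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:cube} gives monotone compatibility. The open faces of the dyadic cubes of side $2^{-q}$ partition $[0,1]^N$, and the partition for $q+1$ refines the one for $q$. Hence the structures are commensurable.
\end{proof}

The structures generated by the verified grids of \cite{JK} have this form, so the \emph{a posteriori} estimate \cite[Corollary~8.1]{JK} follows as well.

\begin{thebibliography}{99}

\bibitem{CEFKL}
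N.~Cavazza, M.~Ethier, P.~Frosini, T.~Kaczynski, and C.~Landi, \emph{Comparison of persistent homologies for vector functions: from continuous to discrete and back}, arXiv:1201.3217.

\bibitem{CCGGO}
F.~Chazal, D.~Cohen-Steiner, M.~Glisse, L.~J. Guibas, and S.~Y. Oudot, \emph{Proximity of persistence modules and their diagrams}, Proc. 25th Annual Symposium on Computational Geometry, ACM, 2009, 237--246.

\bibitem{CSGO}
F.~Chazal, V.~de~Silva, M.~Glisse, and S.~Oudot, \emph{The structure and stability of persistence modules}, SpringerBriefs in Mathematics, Springer, 2016; arXiv:1207.3674.

\bibitem{CWD}
G.~S. Cochran, T.~Wanner, and P.~D{\l}otko, \emph{A randomized subdivision algorithm for determining the topology of nodal sets}, SIAM J. Sci. Comput. \textbf{35} (2013), B1034--B1054.

\bibitem{CEH}
D.~Cohen-Steiner, H.~Edelsbrunner, and J.~Harer, \emph{Stability of persistence diagrams}, Discrete Comput. Geom. \textbf{37} (2007), 103--120.

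\bibitem{DKW}
S.~Day, W.~D. Kalies, and T.~Wanner, \emph{Verified homology computations for nodal domains}, Multiscale Model. Simul. \textbf{7} (2009), 1695--1726.

\bibitem{DW}
P.~D{\l}otko and T.~Wanner, \emph{Rigorous cubical approximation and persistent homology of continuous functions}, arXiv:1610.03833.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{JK}
J.~Jaquette and M.~Kram\'ar, \emph{On $\varepsilon$ approximations of persistence diagrams}, Math. Comp. \textbf{86} (2017), 1887--1912. Statement numbers and descriptions of proofs refer to arXiv:1412.1805.

\bibitem{LW}
A.~T. Lundell and S.~Weingram, \emph{The topology of CW complexes}, Van Nostrand Reinhold, 1969.

\bibitem{MW}
K.~Mischaikow and T.~Wanner, \emph{Probabilistic validation of homology computations for nodal domains}, Ann. Appl. Probab. \textbf{17} (2007), 980--1018.

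\end{thebibliography}

\end{document}
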